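\documentclass[reqno,fleqn]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\PTP}{\operatorname{PTP}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\SURJ}{\operatorname{SURJ}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Exp}{\mathbf E}

\title{Vanishing-Error Approximate Degree by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sherstov and Thaler proved that approximating element distinctness,
surjectivity, and permutation testing to error $\eps$ requires polynomials
of degree $\Omega(n^{2/3}\log^{1/3}(1/\eps))$,
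$\tilde\Omega(n^{3/4}\log^{1/4}(1/\eps))$, and
$\Omega(n^{1/3}\log^{2/3}(1/\eps))$, respectively. Their proof uses dual
polynomials to amplify three earlier theorems for constant error.
We prove the three bounds directly from one estimate for Lagrange
interpolation. The proof is short and self-contained: it assumes no
earlier degree lower bound and does not use duality. It also removes the
polylogarithmic loss for surjectivity, and it recovers the
$\Omega(n^{1/4})$ bound on the QMA complexity of permutation testing.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial $p$ approximates a function $f\colon X\to\zoo$ to error
$\eps$ if $|p-f|\leq\eps$ everywhere on $X$. The smallest degree of such a
polynomial is the \emph{$\eps$-approximate degree} $\deg_\eps(f)$. This
quantity is a basic source of lower bounds in query and communication
complexity; see the survey~\cite{BT22}.

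We consider three properties of a mapping $\phi$ defined on
$[n]=\{1,\dots,n\}$. \emph{Element distinctness} $\ED_n$ asks whether
$\phi\colon[n]\to[n]$ is one-to-one. \emph{Surjectivity} $\SURJ_{n,r}$
asks whether $\phi\colon[n]\to[r]$ is onto. \emph{Permutation testing}
$\PTP_{n,\alpha}$ asks whether $\phi\colon[n]\to[n]$ is a permutation,
under the promise that otherwise $|\im\phi|\leq\alpha n$.

\subsection*{Vanishing-error approximate degree}
The purpose of this paper is to give a simple proof of the following
theorem.

\begin{thm}\label{thm:main}
Fix constants $c,\alpha\in(0,1)$. For $3^{-n}\leq\eps\leq1/3$,
\begin{align*}
&\deg_\eps(\ED_n)=\Omega\bigl(n^{2/3}\log^{1/3}(1/\eps)\bigr),\\
&\deg_\eps(\SURJ_{n,\lfloor cn\rfloor})
   =\Omega\bigl(n^{3/4}\log^{1/4}(1/\eps)\bigr),\\
&\deg_\eps(\PTP_{n,\alpha})=\Omega\bigl(n^{1/3}\log^{2/3}(1/\eps)\bigr).
\end{align*}
\end{thm}

\noindent
This is the main theorem of Sherstov and Thaler~\cite{ST19}, except that
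their bound for surjectivity is weaker by a polylogarithmic factor. The
bound above matches the construction of~\cite{She18} up to a constant. We
are not aware of an earlier proof without logarithmic loss, even for
$\eps=1/3$.

The proof in~\cite{ST19} has two layers. The first consists of the three
bounds for $\eps=1/3$, which are quoted from the literature. For element
distinctness and permutation testing, these come from the collision lower
bound and its extensions~\cite{AS04,Amb05,Kut05,Aar12}. For surjectivity,
the source is a long construction of Bun, Kothari, and
Thaler~\cite{BKT20}, who compose two dual polynomials and then correct the
support of the result. The second layer passes to small $\eps$ by linear
programming duality, tensor products of dual polynomials, and a
self-reduction for each function, with a modified product for permutation
testing. The recent work~\cite{BJK26} builds on these self-reductions and
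also takes constant-error bounds as given. Ambainis, Kokainis, and
Vihrovs~\cite{AKV26} have found an elementary proof of the quantum query
lower bound for element distinctness, but it tracks the states of an
algorithm and does not give a bound on approximate degree.

\subsection*{Our approach}
We replace both layers with an argument that treats all errors at once.
For each function, we average the approximating polynomial over a
one-parameter family of random inputs. The average is a univariate
polynomial that is close to $1$ at the origin and tiny on a set nearby.
Lagrange's formula then shows that its degree is large. Element
distinctness and permutation testing use the same family and differ only
in the range of the parameter. For surjectivity, the Lagrange coefficients
also supply the family.

Several ingredients come from earlier work. Random mappings with range
size $r$, and their analysis as polynomials in $1/r$, are due to
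Zhandry~\cite{Zha12,Zha15}. Interpolation at reciprocals of integers
appears in~\cite{Zha12} and, in dual form, in~\cite{AKKT20}. We need a
version that is sharp for small error and assumes nothing about large $r$.
The use of the birthday bound for element distinctness goes back
to~\cite{AS04}, and quadratically spaced nodes are familiar
from~\cite{KLS96,Spa08}.

For surjectivity, we keep the viewpoint of~\cite{BT17,BKT20}: symmetrize to
preimage sizes as in~\cite{Amb05}, reserve one range element as a dummy,
and give large preimages exponentially small weight. We implement it with
probability distributions whose low moments agree, a classical device in
property testing~\cite{RRSS09,WY19}. The closest use of this device is by
Kayal, Magniez, Sen, and Szab\'o~\cite{KMSS26}. They draw independent
preimage sizes from a path of such distributions and bound the derivative
of the acceptance probability along the path, which in particular removes
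the logarithms from the quantum lower bound for image size testing. We
bound the \emph{degree} along the path, by a primal version of the degree
count for composed dual polynomials (see~\cite{BT22}).

\subsection*{QMA complexity of permutation testing}
Our argument for permutation testing needs no upper bound on the polynomial
at positive inputs. The second result of~\cite{ST19} therefore follows in a
few lines.

\begin{thm}\label{thm:qma}
Fix $\alpha\in(0,1)$. If a QMA query protocol for $\PTP_{n,\alpha}$ uses
$m\geq1$ witness qubits and $T$ queries, then $T=\Omega((n/m)^{1/3})$.
Consequently, $m+T=\Omega(n^{1/4})$.
\end{thm}

\section{Preliminaries}

We write $\NN=\{0,1,2,\dots\}$ and $|z|=z_1+\dots+z_m$ for $z\in\NN^m$.
The falling factorial is $(y)_a=y(y-1)\cdots(y-a+1)$. Asymptotic statements
refer to sufficiently large $n$, with constants that depend only on $c$ and
$\alpha$. We will use Euler's product
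\begin{equation}\label{eq:euler}
\prod_{i=1}^\infty\left(1+\frac{k^2}{i^2}\right)
=\frac{\sinh\pi k}{\pi k}\leq\frac{e^{\pi k}}{2\pi k},\qquad k>0.
\end{equation}

\subsection{Input encoding}
As in~\cite{ST19}, a mapping $\phi$ is presented by Boolean variables
$x_{i,j}$ that indicate whether $\phi(i)=j$. We write $p(\phi)$ for the
value of a polynomial $p$ in these variables. An approximating polynomial
is unconstrained outside the domain of the function. In particular, for
permutation testing it is unconstrained on mappings that violate the
promise.

A \emph{pattern of length $a$} is the indicator of an event
$\phi(i_1)=j_1,\dots,\phi(i_a)=j_a$, where $i_1,\dots,i_a$ are distinct.
As a function of $\phi$, every monomial is either zero or a pattern. Hence
a polynomial of degree $d$ is a linear combination of patterns of length at
most $d$.

\subsection{The error parameter}\label{sec:error}
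It is enough to prove Theorem~\ref{thm:main} when
\begin{equation}\label{eq:standing}
\eps=e^{-6k},\qquad k\text{ an integer},\qquad 1\leq k\leq\gamma n,
\end{equation}
where $\gamma=\gamma(c,\alpha)>0$ is as small a constant as we wish.
Indeed, for $3^{-n}\leq\eps\leq e^{-6}$, the integer
$k=\lfloor\min\{\frac16\ln(1/\eps),\gamma n\}\rfloor$ satisfies
$\eps\leq e^{-6k}$ and $k=\Omega(\log(1/\eps))$. For
$e^{-6}<\eps\leq1/3$, compose the approximant with a fixed polynomial that
is within $e^{-6}$ of $0$ on $[-\frac13,\frac13]$ and within $e^{-6}$ of
$1$ on $[\frac23,\frac43]$. Such a polynomial exists by the Weierstrass
theorem, and the degree grows by a constant factor.

\section{Approximate Degree Lower Bounds}

Throughout this section, $k$ is a positive integer and $\eps=e^{-6k}$.
All of our bounds come from the following estimate.

\begin{prop}\label{prop:core}
Let $d\geq1$ be an integer, and put
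\[
w_j=\prod_{i\neq j}\frac{k^2+i^2}{i^2-j^2},
\]
where $i$ and $j$ range over $\{0,1,\dots,d\}$. Then
$f(0)=\sum_jw_jf(k^2+j^2)$ for every polynomial $f$ of degree at most $d$,
and
\begin{equation}\label{eq:core}
\sum_{j=0}^d|w_j|\,e^{j^2/(2d)}\leq e^{\pi k}.
\end{equation}
\end{prop}

\begin{proof}
The identity is Lagrange's formula. By~\eqref{eq:euler}, the numerator of
$w_j$ is
\[
\frac{k^2}{k^2+j^2}\cdot d!^2\prod_{i=1}^d\left(1+\frac{k^2}{i^2}\right)
\leq\frac{k}{k^2+j^2}\cdot\frac{d!^2\,e^{\pi k}}{2\pi}.
\]
The denominator has absolute value $\prod_{i\neq j}|i-j|(i+j)$, which
equals $\frac12(d-j)!\,(d+j)!$ for $j\geq1$ and twice that for $j=0$.
Moreover,
\[
\frac{d!^2}{(d-j)!\,(d+j)!}=\prod_{i=1}^j\left(1-\frac j{d+i}\right)
\leq e^{-j^2/(2d)}.
\]
Comparing a sum with an integral, we conclude that the left side
of~\eqref{eq:core} is at most
\[
\frac{e^{\pi k}}\pi\sum_{j=0}^\infty\frac k{k^2+j^2}
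\leq\frac{e^{\pi k}}\pi\left(\frac1k+\frac\pi2\right)\leq e^{\pi k}.
\qedhere
\]
\end{proof}

By rescaling the nodes, we obtain a degree bound for polynomials that are
small on an interval. By rounding them, we obtain one for polynomials that
are small at reciprocals of integers.

\begin{cor}\label{cor:degree}
Let $R\geq6k$ be real, and let $q$ be a univariate polynomial with
$q(0)\geq1/2$.
\begin{enumerate}
\item[(i)] If $|q(t)|\leq3\eps$ for all real $t\in[k,R]$, then
$\deg q>(Rk/2)^{1/2}$.
\item[(ii)] If $|q(1/r)|\leq3\eps$ for all integers $r\in[1,R]$, then
$\deg q>(Rk^2/6)^{1/3}$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case let $d$ be the integer part of the claimed bound, so that
$d\geq k$, and suppose that $\deg q\leq d$. We will deduce that
$q(0)\leq3\eps e^{4k}=3e^{-2k}<1/2$, a contradiction.

(i) The points $(k^2+j^2)/k$ for $j=0,\dots,d$ lie in
$[k,2d^2/k]\subseteq[k,R]$. Apply Proposition~\ref{prop:core} to
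$f(t)=q(t/k)$.

(ii) For $j=0,\dots,d$, put
\[
\rho_j=\frac{4d^3}{k^2+j^2},\qquad r_j=\lceil\rho_j\rceil+d-j.
\]
Then $1\leq r_j\leq\rho_j+2d\leq6d^3/k^2\leq R$. Because of the term $d-j$,
the rounding shrinks no gap: $r_i-r_j\geq\rho_i-\rho_j>0$ for $i<j$.
Lagrange's formula at the nodes $1/r_j$ reads
\[
q(0)=\sum_{j=0}^dv_j\,q(1/r_j),\qquad
v_j=\prod_{i\neq j}\frac{r_j}{r_j-r_i}.
\]
The same product with $\rho$ in place of $r$ is exactly $w_j$. Therefore
\[
|v_j|\leq\left(\frac{r_j}{\rho_j}\right)^d|w_j|
\leq e^{2d^2/\rho_j}|w_j|=e^{(k^2+j^2)/(2d)}|w_j|.
\]
Since $k\leq d$, the estimate~\eqref{eq:core} gives
$\sum_j|v_j|\leq e^{k/2+\pi k}\leq e^{4k}$.
\end{proof}

\subsection{Warmup}
The method is easiest to see for $\AND_n$, where it gives the bound of
Buhrman et al.~\cite{BCWZ99}. Let $p$ approximate $\AND_n$ to error $\eps$,
where $k\leq n/36$. Let $q(s)$ be the mean of $p$ when each bit is
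independently $0$ with probability $s$. Then $q$ is a polynomial of degree
at most $\deg p$, and $|q(s)-(1-s)^n|\leq\eps$ on $[0,1]$.
Corollary~\ref{cor:degree}(i), applied to $q(6t/n)$ with $R=n/6$, gives
$\deg p>\sqrt{nk/12}$.

\subsection{Element distinctness}
For an integer $r\geq1$, choose a uniformly random mapping
$g\colon[n]\to[r]$ and then a uniformly random injection
$h\colon\im g\to[n]$. Put $\phi_r=h\circ g$. Since $h$ is defined only on
the image of $g$, this gives a random mapping $[n]\to[n]$ even when $r>n$.

\begin{prop}\label{prop:average}
For every polynomial $p$ on mappings $[n]\to[n]$, there is a univariate
polynomial $q$ of degree at most $\deg p$ such that
$q(1/r)=\Exp p(\phi_r)$ for all integers $r\geq1$, and $q(0)$ is the mean
of $p$ over all permutations.
\end{prop}

\begin{proof}
By linearity, we may assume that $p$ is a pattern of length $a$ that
prescribes $b$ distinct values. These values partition its $a$ positions
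into $b$ classes. The mapping $g$ induces this same partition with
probability $(r)_b/r^a$. Given that it does, $h$ assigns the prescribed
values with probability $1/(n)_b$. Thus $\Exp p(\phi_r)=q(1/r)$, where
\[
q(u)=\frac{u^{a-b}}{(n)_b}\prod_{i=0}^{b-1}(1-iu).
\]
Clearly $\deg q\leq a$. The value $q(0)$ is $1/(n)_a$ if $b=a$ and $0$
otherwise, which is the probability that a random permutation fits the
pattern.
\end{proof}

\begin{thm}\label{thm:ed}
If $k\leq(n-1)/9$, then $\deg_\eps(\ED_n)>(n(n-1)k/72)^{1/3}$.
\end{thm}

\begin{proof}
Let $p$ approximate $\ED_n$ to error $\eps$, and take $q$ from
Proposition~\ref{prop:average}. Then $q(0)\geq1-\eps$. Put
$R=n(n-1)/(12k)\geq6k$. For $r\leq R$, the mapping $\phi_r$ is one-to-one
with probability $(r)_n/r^n\leq e^{-n(n-1)/(2r)}\leq\eps$, and so
$|q(1/r)|\leq2\eps$. Apply Corollary~\ref{cor:degree}(ii).
\end{proof}

\subsection{Permutation testing}
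Here we use the same random mappings with a smaller value of $R$.

\begin{thm}\label{thm:ptp}
Let $k\leq\alpha n/6$. Suppose that a polynomial $p$ satisfies $p\geq1/2$
on permutations and $|p(\phi)|\leq\eps$ whenever $|\im\phi|\leq\alpha n$.
Then $\deg p>(\alpha nk^2/6)^{1/3}$. In particular, the same bound holds
for $\deg_\eps(\PTP_{n,\alpha})$.
\end{thm}

\begin{proof}
Take $q$ from Proposition~\ref{prop:average}, so that $q(0)\geq1/2$. Since
$|\im\phi_r|\leq r$, we have $|q(1/r)|\leq\eps$ for $r\leq\alpha n$. Apply
Corollary~\ref{cor:degree}(ii) with $R=\alpha n$.
\end{proof}

\subsection{Surjectivity}
We will repeat the warmup with each random bit replaced by a random
preimage size, equal to $0$ with probability $s$. If the first $D$ moments
of this size do not depend on $s$, then averaging divides the degree by
$D$. Proposition~\ref{prop:core} provides such distributions.

\begin{prop}\label{prop:moments}
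There is an absolute constant $C\geq1$ such that for every integer
$D\geq1$, there are probability distributions $\mu_s$ $(0\leq s\leq1/C)$ on
a finite subset of $\NN$ with the following properties, where $t\sim\mu_s$:
\begin{enumerate}
\item[(i)] $\mu_s(0)=s$;
\item[(ii)] $\Exp t^a$ is an affine function of $s$ for every $a\in\NN$,
and is constant if $a\leq D$;
\item[(iii)] $\Exp e^{t/(2D)}\leq e^{C/D}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w_0,\dots,w_D$ be the coefficients of Proposition~\ref{prop:core} with
$(d,k)$ replaced by $(D,2)$. For a polynomial $f$ of degree at most $D$,
apply that proposition to $(f(t)-f(1))/(t-1)$. The result is
\[
f(0)=f(1)-\sum_{j=0}^Dw_j\,\frac{f(4+j^2)-f(1)}{3+j^2}
=\sum_{t\geq1}\ell(t)f(t),
\]
where $\ell(4+j^2)=-w_j/(3+j^2)$, $\ell(1)=1+\sum_jw_j/(3+j^2)$, and
$\ell$ vanishes elsewhere. By~\eqref{eq:core},
\[
\sum_{t\geq1}|\ell(t)|\,t\,e^{t/(2D)}
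\leq e^{1/2}(1+e^{2\pi})+\tfrac43e^2e^{2\pi}=:C.
\]
Taking $f=1$ shows that $\sum_t\ell(t)=1$, so $L=\sum_t|\ell(t)|$ lies in
$[1,C]$. Define
\[
\mu_s(0)=s,\qquad\mu_s(t)=\frac{|\ell(t)|}L-s\,\ell(t)\quad(t\geq1).
\]
These numbers sum to $1$, and $0\leq\mu_s(t)\leq2|\ell(t)|$ for $t\geq1$.
For any polynomial $f$, the mean $\Exp f(t)$ is affine in $s$ with slope
$f(0)-\sum_t\ell(t)f(t)$, which proves~(ii). Finally, the inequality
$e^y\leq1+ye^y$ gives $\Exp e^{t/(2D)}\leq1+C/D$, which proves~(iii).
\end{proof}

Independent preimage sizes may occasionally add up to more than is
available. To control this event, we need a crude bound on the growth of a
polynomial. It is a weak form of an extrapolation lemma from~\cite{She18}.

\begin{prop}\label{prop:growth}
Let $b\geq1$ be an integer. Let $P$ be a polynomial of degree at most $d$
such that $|P(z)|\leq2$ for all $z\in\NN^m$ with $|z|\leq bd$. Then
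$|P(z)|\leq6\cdot3^{|z|/b}$ for all $z\in\NN^m$.
\end{prop}

\begin{proof}
Write $z=z^{(1)}+\dots+z^{(M)}$, where $M=\lceil|z|/b\rceil$ and each
$z^{(i)}\in\NN^m$ has $|z^{(i)}|\leq b$. By inclusion--exclusion,
\[
P(z)=\sum_{B\subseteq[M]}\;\sum_{A\subseteq B}(-1)^{|B\setminus A|}
P\Bigl(\sum_{i\in A}z^{(i)}\Bigr).
\]
The inner sum is a finite difference of $P$ of order $|B|$, so it vanishes
if $|B|>d$. At most $3^M$ terms remain. Each has $|A|\leq d$ and is
therefore at most $2$ in absolute value.
\end{proof}

\begin{thm}\label{thm:surj}
If $k\leq\gamma n$ for a small enough constant $\gamma=\gamma(c)>0$, then
$\deg_\eps(\SURJ_{n,\lfloor cn\rfloor})=\Omega(n^{3/4}k^{1/4})$.
\end{thm}

\begin{proof}
With $C$ as in Proposition~\ref{prop:moments}, put
\[
r=\lfloor cn\rfloor,\quad N=n-r,\quad
m=\min\left\{r-1,\left\lfloor\frac N{8C}\right\rfloor\right\},\quad
D=\left\lceil(n/k)^{1/4}\right\rceil.
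\]
Both $N$ and $m$ are $\Theta(n)$, and $N/(Dk)=\Theta((n/k)^{3/4})$. Hence
$m\geq36Ck$ and $N\geq64Dk$ when $\gamma$ is small. Let $p$ be a polynomial
of degree $d$ that approximates $\SURJ_{n,r}$ to error $\eps$. If
$d>N/(5D)$ we are done, so assume that $5Dd\leq N$.

We first pass to preimage sizes. For $z\in\NN^m$ with $|z|\leq N$, let
$P(z)$ be the mean of $p$ over all mappings whose preimage sizes are
\[
(y_1,\dots,y_r)=(z_1,\dots,z_m,\;\underbrace{1,\dots,1}_{r-m-1},\;
N-|z|+m+1).
\]
A pattern of length $a$ that prescribes the value $j$ at $a_j$ positions
has mean $\prod_j(y_j)_{a_j}/(n)_a$. Thus $P$ is given by a polynomial in
$z$ of degree at most $d$, which we use to define $P$ on all of $\NN^m$.
Let $F(z)=1$ if every $z_i$ is positive, and $F(z)=0$ otherwise. For
$|z|\leq N$, the mappings in question are onto exactly when $F(z)=1$, so
$|P(z)-F(z)|\leq\eps$. For $|z|>N$, Proposition~\ref{prop:growth} with
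$b=5D$ gives $|P(z)-F(z)|\leq7e^{|z|/(4D)}$. In both cases,
\begin{equation}\label{eq:pointwise}
|P(z)-F(z)|\leq\eps+7e^{-N/(4D)}e^{|z|/(2D)}.
\end{equation}

Now draw $z_1,\dots,z_m$ independently from $\mu_s$, and let
$q(s)=\Exp P(z)$. A monomial of $P$ has mean $\prod_i\Exp z_i^{a_i}$. Each
factor is affine in $s$, and is constant unless $a_i>D$. Since
$\sum_ia_i\leq d$, it follows that $q$ is a polynomial with
\begin{equation}\label{eq:drop}
\deg q\leq d/D.
\end{equation}
On the other hand, $\Exp F(z)=(1-s)^m$ and
$\Exp e^{|z|/(2D)}\leq e^{Cm/D}\leq e^{N/(8D)}$.
Averaging~\eqref{eq:pointwise}, we obtain for $0\leq s\leq1/C$ that
\[
|q(s)-(1-s)^m|\leq\eps+7e^{-N/(8D)}\leq\eps+7e^{-8k}\leq2\eps.
\]
So $q(0)\geq1/2$, and $|q(s)|\leq3\eps$ for $6k/m\leq s\leq1/C$. Apply
Corollary~\ref{cor:degree}(i) to $q(6t/m)$ with $R=m/(6C)\geq6k$. In view
of~\eqref{eq:drop},
\[
d>D\sqrt{\frac{mk}{12C}}=\Omega(n^{3/4}k^{1/4}).\qedhere
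\]
\end{proof}

Theorems~\ref{thm:ed}, \ref{thm:ptp}, and~\ref{thm:surj} cover the
range~\eqref{eq:standing}. By Section~\ref{sec:error}, this completes the
proof of Theorem~\ref{thm:main}.

\section{QMA Lower Bounds}

In a QMA query protocol, a quantum verifier receives an $m$-qubit witness
and makes $T$ queries to the input. On a positive input, some witness must
be accepted with probability at least $2/3$. On a negative input, every
witness must be accepted with probability at most $1/3$. To turn a protocol
into a polynomial, we take the trace of a power of its acceptance operator,
a standard device (see~\cite{Vya03}).

\begin{proof}[Proof of Theorem~\ref{thm:qma}]
The verifier accepts a witness $\psi$ with probability
$\langle\psi,M_\phi\psi\rangle$, where $M_\phi$ is a positive semidefinite
matrix of order $2^m$. Each query is a matrix whose entries are affine in
the variables $x_{i,j}$. Hence, as in~\cite{BBC01}, the entries of $M_\phi$
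are complex polynomials of degree at most $2T$. It follows that
\[
p(\phi)=\operatorname{Re}\,\tr\bigl((\tfrac32M_\phi)^{10m}\bigr)
\]
is a real polynomial of degree at most $20mT$. On a positive input,
$M_\phi$ has an eigenvalue of at least $2/3$, so $p\geq1$. On a negative
input, all eigenvalues are at most $1/3$, so
$0\leq p\leq2^m2^{-10m}\leq e^{-6m}$.

If $m\leq\alpha n/6$, then Theorem~\ref{thm:ptp} with $k=m$ gives
$20mT>(\alpha nm^2/6)^{1/3}$. If $m>\alpha n/6$, it suffices to note that
$T\geq1$, since the function is not constant. In either case
$mT^3=\Omega(n)$, which gives both assertions.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:qma} leaves the same gap as~\cite{ST19}, between
$n^{1/4}$ and $n^{1/3}$, for the QMA complexity of permutation testing.
Sherstov and Thaler also transfer constant-error bounds to vanishing error
for $k$-element distinctness, a function that we have not treated. Its
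bounded-error quantum query complexity is now known~\cite{Bel26,AKV26}. It
would be interesting to find a one-parameter family of inputs that yields
the same exponent for approximate degree.

\end{document}
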